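\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Periodically kicked turbulence without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shear flow driven by a periodically kicked plate is analyzed within the three-dimensional Navier-Stokes equations. Let $A$ be the kicking strength, $f$ the kicking frequency, $\tau$ the viscous time, and $K$ the product of peak speed and step of the plate divided by the viscosity. For $K<8$ every solution saturates, and its friction Reynolds number is at most an explicit multiple of $Af\tau$, however short the kicks are. The mean field law $Re^{sat}\propto Af$ is thus a rigorous upper limit for drag and dissipation, and its proposed intermittency correction is excluded. As $A\to0$ the flow reduces to plane Couette flow at Reynolds number $2Af\tau$. This holds for smooth solutions at any fixed $K$, and for the range of long time averages if $K<8$. With optimal rotation the transition occurs at $Af\tau\to41.3$.
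\end{abstract}
\maketitle

Many flows receive their energy in pulses. A piston pump pushes its fluid stroke by stroke, a stepper motor turns a Couette cell in small jerks, and a sliding surface may stick and slip. For such flows Lohse \cite{loh00} set up a mean field theory in which each kick multiplies the turbulent energy by $1+2A$, after which the turbulence decays freely for a time $1/f$. With $\tau=L^2/\nu$ the viscous time, it predicts
\begin{equation}
Re^{sat}\approx 3Af\tau,\qquad f_{trans}\approx \frac{3}{A\tau},\qquad Re^{sat}\propto (Af)^{1/(1-\kappa)}
\label{mf}
\end{equation}
for the saturation level, the transition to turbulence, and the saturation level with an intermittency correction $\kappa\approx0.03$. Kicked and modulated turbulence have since been studied in a shell model \cite{hoo01}, in refined mean field theory \cite{hey03}, in experiments \cite{jin08,ver18}, and in simulations \cite{akh21}. The simulations found the mean drag of plane Couette flow unchanged by a weak sinusoidal modulation. To our knowledge none of the laws (\ref{mf}) has been derived from the equations of motion. Ref.~\cite{loh00} also left open whether $Af$ is the only relevant combination or whether the boundary layers change the bulk.

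In this paper we take up these questions for the flow that motivated the kick law, namely shear flow with a kicked plate, and we use no closure. We prove that drag and dissipation obey the first law in (\ref{mf}) as an upper bound, that for small $A$ the flow depends only on $Af$, and that the second law is asymptotically exact in a rotating channel, with a different prefactor. The third law is incompatible with the bounds. A lower bound on the turbulence level of all solutions cannot exist, because laminar flow is always a solution.

A second motivation comes from the theory of bounds. For a steady plate of speed $U$, Doering and Constantin \cite{doe92} proved $\eps\lesssim U^3/L$, following Howard and Busse \cite{how72}; the prefactor was optimized numerically in ref.~\cite{pla03}. The closest earlier results are the extensions to a time dependent plate by Marchioro \cite{mar94} and to a randomly moving plate by Fan, Jolly, and Pakzad \cite{fan21}. A background profile that follows the instantaneous plate velocity brings in the peak speed and the acceleration, and both diverge for short kicks. The bound derived here scales with the \emph{mean} speed of the plate.

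The fluid fills the gap $0<z<L$ and is periodic in $x_1,x_2$. The plate at $z=L$ rests. The plate at $z=0$ moves in the 1-direction with a velocity $U_p(t)$ of period $T=1/f$ and arbitrary shape, $0\le U_p\le U$. It advances by $d=\int_0^TU_p\,dt$ per kick. From now on $L=\nu=1$, and we define
\begin{equation}
A=\frac d2,\qquad R=\frac dT=2Af\tau,\qquad K=Ud,\qquad \phi=\frac RU .
\end{equation}
Thus $R$ is the mean plate speed and $\phi$ the duty cycle. For rectangular kicks $A$ is the kicking strength of ref.~\cite{loh00}, and $K=\frac32Re_{lam}$, where $Re_{lam}$ is the third parameter of that theory, set to 1 there. We allow a rotation at rate $\omega/2$ about the 2-axis, which includes narrow gap Taylor-Couette flow.

The periodic laminar flow is $h(z,t)e_1$ with $h=R(1-z)+V(z,t)$. The deviation $v=u-he_1$ is solenoidal, vanishes at the plates, and obeys
\begin{equation}
\partial_tv+v\cdot\nabla v+h\,\partial_1v+(V_z-R)v_3e_1+\omega(v_3e_1-v_1e_3)+\nabla p=\Delta v .
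\label{ns}
\end{equation}
Setting $V=0$ gives ordinary Couette flow at Reynolds number $R$. Let $\|\cdot\|$ be the volume averaged $L^2$ norm. A bar denotes the horizontal average, and $v'=v-\bar v$, $F=\overline{v_1v_3}$, $\sigma=\int_0^1F\,dz$. By a solution we mean a Leray-Hopf weak solution. It satisfies
\begin{equation}
\frac{d}{dt}\frac{\|v\|^2}{2}\le-\|\nabla v\|^2+R\sigma-\int_0^1V_zF\,dz
\label{energy}
\end{equation}
in integrated form, starting from $t=0$ and from almost every later time. Brackets $\la\cdot\ra$ denote long time averages along any sequence of times for which they converge. The turbulent dissipation is $\eps=\la\|\nabla v'\|^2\ra$. The drag $J=Re_\tau^2$ is the mean momentum flux $\la F-\partial_z\bar u_1\ra=R+\la\sigma\ra$. Constants $c,C$ may change from line to line.

To control the last term in (\ref{energy}), we need to know (i) how much shear the kicks create and (ii) how much stress a flow of given dissipation can carry near a plate.

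\underline{(i) Kick:}
Put $g=U_p-R$. Then $|g|\le U$, and $g$ has a periodic primitive $X$ with $|X|\le d/2$. On the half line $g$ generates the Stokes layer
\begin{equation}
W(z,t)=\int_0^\infty P(z,s)\,g(t-s)\,ds,\qquad P=\frac{z\,e^{-z^2/4s}}{2\sqrt\pi\,s^{3/2}} .
\end{equation}
By the method of images, $V(z)=\sum_{n\ge0}[W(2n+z)-W(2n+2-z)]$. In terms of the Hermite polynomials $H_n$,
\[
\int_0^\infty z|P_z|\,dz=\frac{I_2}{\sqrt{\pi s}},\qquad
\int_0^\infty z|P_{zs}|\,dz=\frac{I_4}{4\sqrt\pi\,s^{3/2}},\qquad
I_n=\int_0^\infty y|H_n(y)|e^{-y^2}dy .
\]
The functions $yH_2e^{-y^2}$ and $yH_4e^{-y^2}$ have the primitives $-(2y^2+1)e^{-y^2}$ and $-(8y^4-8y^2-2)e^{-y^2}$. They change sign at $y^2=1/2$ and at $y^2=(3\pm\sqrt6)/2$, respectively. This gives $I_2<1.427$ and $I_4<8.13$.

For $s<s_0$ we use $|g|\le U$. For $s>s_0$ we integrate by parts and use $|X|\le d/2$. The result is
\[
\int_0^\infty z|W_z|\,dz\le 2I_2U\sqrt{\frac{s_0}{\pi}}+\frac{(2I_2+I_4)\,d}{4\sqrt{\pi s_0}} .
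\]
The minimum over $s_0$ is $[2I_2(2I_2+I_4)K/\pi]^{1/2}\le\sqrt{10K}$. Both $2n+z$ and $2n+2-z$ are at least $z$, so the bound carries over to $V$. We obtain the first of the three estimates
\begin{equation}
\int_0^1z|V_z|\,dz\le\sqrt{10K},\qquad |V|+z|V_z|\le\frac{Cd}{z^2},\qquad \int_0^T\sup_z|V|^2\,dt\le CK .
\label{layer}
\end{equation}
The second follows from $W=\int_0^\infty P_s\,X(t-s)\,ds$ by scaling. For the third, the maximum principle gives $0\le h\le\int_0^\infty P\,U_p(t-s)\,ds$. Since $P\le Cz^{-2}(1+s/z^2)^{-3/2}$, this is at most a constant times the Hardy-Littlewood maximal function of $U_p$. The maximal theorem, together with $\int_0^TU_p^2\,dt\le K$ and $R^2T\le K$, completes the estimate.

\underline{(ii) Stress:}
Estimates of the following kind go back to Howard \cite{how72}; we need one with a good constant. Consider a horizontal Fourier mode $\hat v(z)$ of $v$ with wavenumber $k>0$, and let $N_k=\int_0^1(|\partial_z\hat v|^2+k^2|\hat v|^2)\,dz$. By incompressibility
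\[
\hat v_1=i\cos\alpha\;\partial_z\hat v_3/k+\sin\alpha\;q ,
\]
where $\alpha$ is the direction of the wave vector and $q$ is the transverse horizontal component. Put $a=(\partial_z+k)q$ and $b=(\partial_z+k)^2\hat v_3/k$. The no-slip conditions give $N_k=\int_0^1(|a|^2+|b|^2)\,dz$ and
\[
q=\int_0^ze^{-ks}a(z-s)\,ds,\quad
\hat v_3=\int_0^zks\,e^{-ks}b(z-s)\,ds,\quad
\frac{\partial_z\hat v_3}{k}=\int_0^z(1-ks)e^{-ks}b(z-s)\,ds .
\]
Let $G_1=\int_0^ze^{-2ks}ds$ and $G_3=\int_0^zk^2s^2e^{-2ks}ds$. We have $\int_0^z(1-ks)^2e^{-2ks}ds\le G_1$, because the difference of the integrands changes sign once, from plus to minus, and has positive total integral $1/(4k)$.

The kernels by which $b$ enters $\hat v_1$ and $\hat v_3$ are imaginary and real, respectively. The Cauchy-Schwarz inequality therefore gives, without a cross term,
\[
|\lambda\hat v_1\pm\hat v_3/\lambda|^2\le(\lambda^2G_1+G_3/\lambda^2)N_k\qquad(\lambda>0).
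\]
The difference of these two squares is $4\,\mathrm{Re}\,\hat v_1^*\hat v_3$. Optimizing $\lambda$, we get $|\mathrm{Re}\,\hat v_1^*\hat v_3|\le\frac12\sqrt{G_1G_3}\,N_k$. With $x=2kz$,
\[
G_1G_3=\frac{z^2}{2x^2e^{2x}}\,(e^x-1)\Big(e^x-1-x-\frac{x^2}2\Big)\le\frac{3z^2}{64}.
\]
To see the inequality, compare the coefficients of $x^n/n!$ in the product of the two brackets and in $\frac3{32}x^2e^{2x}$. The former vanish for $n\le3$ and equal $2^n-2-n(n+1)/2$ otherwise, which is $4,15,41,98$ for $n=4,\dots,7$. The latter are $3n(n-1)2^n/128$, which is $4.5,15,45,126$ for these $n$ and exceeds $2^n$ for $n\ge8$. Since $\sqrt3/16<1/9$ and the two plates play the same role,
\begin{equation}
|\mathrm{Re}\,\hat v_1^*\hat v_3|\le\frac z9N_k,\qquad |F(z)|\le\frac{\min(z,1-z)}9\,\|\nabla v'\|^2 .
\label{stress}
\end{equation}

Combining (\ref{layer}) and (\ref{stress}), the production by the Stokes layer obeys, at every instant,
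\begin{equation}
\Big|\int_0^1V_z\,\mathrm{Re}\,\hat v_1^*\hat v_3\,dz\Big|\le\theta N_k,\qquad\theta=\sqrt{K/8}.
\label{theta}
\end{equation}
Long waves feel the layer much less. We have $|\hat v_1|^2\le zN_k$ and $|\hat v_3|^2\le\min(z,k^2z^3)N_k$. By (\ref{layer}), $\int|V_z|\min(z,kz^2)\,dz\le kz_0\sqrt{10K}+Cd/z_0$ for every $z_0>0$. Hence any two fields $\hat v,\hat w$ with wavenumber $k$ satisfy
\begin{equation}
\int_0^1|V_z||\hat w_1||\hat v_3|\,dz\le\eta_k\sqrt{N_k(w)N_k(v)},\qquad\eta_k=CK^{1/4}\sqrt{kd}.
\label{eta}
\end{equation}

\underline{(iii) Saturation:}
Let $K<8$ and $D=\|\nabla\bar v\|^2+(1-\theta)\|\nabla v'\|^2$. By (\ref{energy}) and (\ref{theta}),
\begin{equation}
\frac d{dt}\frac{\|v\|^2}2\le-D+R\sigma .
\label{bal}
\end{equation}
Eq.~(\ref{stress}) gives $|\sigma|\le\|\nabla v'\|^2/36$. For $R<36(1-\theta)$ every solution therefore decays exponentially to laminar flow.

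For larger $R$ we use the background method with a balance parameter \cite{doe92,nic97}. Let $\ell=18(1-\theta)/R\le1/2$ and $\rho=\ell^{-1}[1-\min(z,1-z)/\ell]_+$. Then
\[
\int\rho\,dz=1,\qquad\int\rho^2dz=\frac2{3\ell},\qquad\Big|\int\rho F\,dz\Big|\le\frac\ell{27}\|\nabla v'\|^2 .
\]
The mean flow $m=\bar v_1$ obeys $m_t=m_{zz}-F_z$. Testing this with $\beta(z)=\int_0^z(1-\rho)$, which vanishes at both plates, gives
\begin{equation}
\sigma-\frac d{dt}\int m\beta\,dz=\int\rho F\,dz+\int(1-\rho)m_z\,dz\le\frac{2D}{3R}+\frac{3R}8\Big(\frac2{3\ell}-1\Big).
\label{mom}
\end{equation}
By (\ref{bal}) and (\ref{mom}), the time derivative of $\frac12\|v\|^2-R\int m\beta\,dz$ is at most $-D/3$ plus a constant. By Poincar\'e's inequality every solution thus enters a ball in $L^2$ whose radius depends only on $R$ and $\theta$.

We may now average over time. Eq.~(\ref{bal}) gives $\la D\ra\le R\la\sigma\ra$, and (\ref{mom}) then gives $\la\sigma\ra\le R^2/[24(1-\theta)]-9R/8$. This is our main result.

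\emph{Let $K<8$ and $Af\tau\ge18(1-\theta)$. For every shape of the kick, every duty cycle, rotation rate, and horizontal period, and for every solution,}
\begin{equation}
Re_\tau\le\frac{Af\tau}{\sqrt{6(1-\theta)}},\qquad
\eps\le\la\|\nabla v\|^2\ra\le\frac{(Af\tau)^3}{3(1-\theta)^2}.
\label{main}
\end{equation}

For $Re_{lam}=1$ this reads $Re_\tau<0.55\,Af\tau$. A drag bound proportional to $U^2$ would be larger by a factor of order $\phi^{-2}$, which is unbounded for short kicks. The steady plate is the special case of constant $U_p$ and $T\to0$, so a smaller exponent in (\ref{main}) would also improve the exponent of ref.~\cite{doe92}.

\underline{(iv) Dependence on $Af$:}
We next fix $R$, $\omega$, the horizontal periods, and a number $K_0$, and let $A\to0$ with $K\le K_0$. Averaging is well understood for oscillating body forces \cite{che02}. Here the boundary data may be of order $1/A$, and for large $K_0$ the estimate (\ref{theta}) no longer prevents a kick from amplifying disturbances. Nevertheless the following holds.

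\emph{Let $K_0$ be arbitrary, and let $v^0$ be a smooth solution of ordinary Couette flow on $[0,t_0]$. For small $A$ the kicked solution $v$ with the same initial value is unique on $[0,t_0]$, and}
\begin{equation}
\sup_{t\le t_0}\|v-v^0\|\le CA .
\label{shadow}
\end{equation}
\emph{Here $C$ is independent of $A$ and of the shape of the kick.}

The reason is that long waves are hardly amplified, while short waves decay between the kicks. By (\ref{eta}) we have $\eta_k\le1/4$ for $k\le k_0=c/d$, with $c=c(K_0)$. For $k>k_0$ we put $\gamma(t)=\sup_z|V|^2$ and integrate by parts:
\[
\Big|\int V_z\,\hat w_1^*\hat w_3\,dz\Big|\le\frac{N_k}4+\gamma\|\hat w\|^2 .
\]
By (\ref{layer}), $\la\gamma\ra\le CK_0R/d$, which is below $k_0^2/4$ for small $d$. Let $\psi(t)=2\int_0^t(\la\gamma\ra-\gamma)\,dt'$. This function is periodic, with $|\psi|\le CK_0$. Define weights $\mu_k=1$ for $k\le k_0$ and $\mu_k=e^\psi$ for $k>k_0$. Then for all $k$
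\begin{equation}
\frac{\dot\mu_k}2\|\hat w\|^2-\mu_k\int V_z\,\mathrm{Re}\,\hat w_1^*\hat w_3\,dz\le\frac{\mu_k}2N_k .
\label{weight}
\end{equation}

The difference $w=v-v^0$ obeys the linear part of (\ref{ns}), with the additional right hand side
\[
-\nabla\cdot(w\otimes w+w\otimes v^0+v^0\otimes w)-S,\qquad S=V\partial_1v^0+V_zv^0_3e_1 .
\]
Near the plate $v^0=O(z)$ and $v^0_3=O(z^2)$, and the same holds for their horizontal derivatives. By (\ref{layer}), $S$ and its first horizontal derivatives are thus bounded by $Cd/z$.

Let $\Lambda$ be the Fourier multiplier $(1+k^2)^{1/2}$, and let $E=\sum\mu_k(1+k^2)\|\hat w\|^2$, which is comparable to $\|\Lambda w\|^2$. Advection by $h$ and the Coriolis force do no work on any mode. Eq.~(\ref{weight}) and Hardy's inequality for the term $S$ give
\[
\dot E\le-c\|\Lambda\nabla w\|^2+CE+C\big(\|\Lambda(w\otimes w)\|+\|\Lambda w\|+d\big)\|\Lambda\nabla w\| .
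\]
The embedding $H^{1/2}\subset L^4$ in horizontal planes gives
\begin{align*}
\|\Lambda(w\otimes w)\|&\le C\sup_z\big(\overline{|\Lambda^{1/2}w|^2}\big)^{1/2}\,\|\Lambda^{3/2}w\|\\
&\le C\big(\|\Lambda w\|\|\partial_zw\|\big)^{1/2}\big(\|\Lambda w\|\|\Lambda^2w\|\big)^{1/2}\le C\|\Lambda w\|\|\Lambda\nabla w\| .
\end{align*}
As long as $E$ stays below a fixed constant, we therefore have $\dot E+c\|\Lambda\nabla w\|^2\le C(E+d^2)$. Since $E(0)=0$, it follows for small $d$ that $E\le Cd^2$ on all of $[0,t_0]$.

These estimates hold for the Galerkin approximations of $w$ by Stokes eigenfunctions, because the projections commute with $\mu_k$ and $\Lambda$. They thus produce a solution obeying (\ref{shadow}). The anisotropic Sobolev inequality $\|w\|_{L^6}\le C\|\Lambda w\|^{2/3}\|\partial_zw\|^{1/3}$ \cite{tro69} places it in $L^6_tL^6_x$. A solution in $L^4_tL^6_x$ coincides with every Leray-Hopf solution with the same data \cite{ser63}; the linear terms in (\ref{ns}) do not affect this theorem, as $h$ is bounded. This proves (\ref{shadow}).

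For $K_0<8$ we can drop both the smoothness and the finite time. Let $\Psi(v)$ be continuous on $L^2$ and bounded on bounded sets; examples are $\sigma$ and the fluctuation energy $\|v_1'\|^2$. Let $\Psi_-$ and $\Psi_+$ be the infimum and supremum of $\la\Psi\ra$ over all solutions of ordinary Couette flow at Reynolds number $R$.

\emph{Let $K_0<8$ and $\delta>0$. For small $A$ every kicked solution satisfies}
\begin{equation}
\Psi_--\delta\le\la\Psi\ra\le\Psi_++\delta .
\label{stat}
\end{equation}

It suffices to prove the upper bound. Suppose it fails for solutions $v_n$ with $A_n\to0$. Then $G(t)=\int_0^t[\Psi(v_n)-\Psi_+-\delta]\,dt'$ is Lipschitz and unbounded above. There are arbitrarily late times $t_n$ with $G\ge G(t_n)$ on $[t_n,t_n+n]$. Otherwise we could step repeatedly from $t$ to a minimizer of $G$ on $[t,t+n]$. Every step would lower $G$, and every two steps would advance by more than $n$, so $G$ would be bounded above.

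Take $t_n$ so late that $v_n$ has entered the ball found in (iii), and shift $t_n$ to $0$. By (\ref{bal}) the $v_n$ are bounded in $L^\infty_tL^2_x$ and locally in time in $L^2_tH^1_x$. By (\ref{layer}), $V$ and $V_z$ tend to zero uniformly on the support of any test field that vanishes near the plates. Hopf's compactness argument therefore gives a subsequence that converges in $L^2$ for almost every $t$ to a weak solution $v$ of ordinary Couette flow.

The energy inequality survives this limit. In $\|\nabla v_n\|^2+\int V_zF\,dz$ every mode contributes a nonnegative amount by (\ref{theta}). Every fixed mode contributes at least $(1-\eta_k)N_k$ by (\ref{eta}), and $\eta_k\to0$. The time integral of this expression thus has lower limit at least $\int\|\nabla v\|^2dt$. Hence $v$ is a Leray-Hopf solution from almost every starting time. But $\int_0^t\Psi(v)\,dt'\ge(\Psi_++\delta)t$ for all $t$, which contradicts the definition of $\Psi_+$.

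In particular, every upper or lower bound on the drag or the fluctuation energy of ordinary Couette flow holds for kicked flow in this limit, whatever method was used to prove it.

\underline{(v) Transition:}
Let $R_E=\inf_{\sigma>0}\|\nabla v\|^2/\sigma$ be the energy stability limit. Choose the spanwise period to be a multiple of the critical wavelength $2\pi/3.117$. Then $R_E=82.65$, and the infimum is attained by streamwise rolls \cite{jos66,bus72}. For a steady plate and $\omega=R/2$ it is classical that $R_E$ is also the linear threshold \cite{jos76}. For the kicked plate we find the following.

\emph{Fix $R$, $\omega$, and $K_0$, and let $A$ be small. If $R<R_E$, laminar flow is linearly stable; if also $K_0<8$, it attracts all solutions. If $R>R_E$ and $\omega=R/2$, it is linearly unstable. For this rotation rate, therefore,}
\begin{equation}
f_{trans}=\frac{41.3\ldots+o(1)}{A\tau}\qquad(A\to0).
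\label{trans}
\end{equation}

Let $R<R_E$. The mean shear feeds a mode at a rate of at most $\min(R/R_E,\,R/2k^2)\,N_k$. Choose $k_1$, independent of $A$, such that $R/2k_1^2<1/4$; if $K_0<8$, require also $R/2k_1^2<(1-\theta)/2$. For $k\le k_1$ the Stokes layer adds at most $\eta_kN_k=o(1)N_k$, which leaves a fixed fraction of the dissipation. For $k>k_1$, eq.~(\ref{weight}) shows that $\mu_k\|\hat v\|^2$ decays exponentially in the linearized flow. If $K_0<8$ we use (\ref{theta}) instead and sum over the modes in (\ref{energy}), which gives decay of every solution.

Now let $R>R_E$ and $\omega=R/2$, and take the wave vector of the critical rolls. The linearized equation is $\partial_t\hat v=\mathcal L\hat v-V_z\hat v_3e_1$, up to the pressure. The operator $\mathcal L$ is self-adjoint with discrete spectrum and quadratic form $-N_k+R\int\mathrm{Re}\,\hat v_1^*\hat v_3\,dz$. Its top eigenvalue $\lambda_1$ is thus positive.

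Choose $r\in(0,\lambda_1)$ outside the spectrum, and split $\hat v=\hat v_++\hat v_-$ into the spectral parts above and below $r$. The quadratic form of $|\mathcal L-r|$ is comparable to $N_k$ and takes the same value on $\hat v_+\pm\hat v_-$. For $I=\|\hat v_+\|^2-\|\hat v_-\|^2$, eq.~(\ref{eta}) therefore gives
\[
\tfrac12\dot I-rI\ge(c-C\eta_k)N_k\ge0
\]
once $A$ is small. Any disturbance with $I(0)>0$ grows at least like $e^{rt}$.

\underline{(vi) Strong kicks:}
Since $K\ge2AR$, the condition $K<8$ allows large $R$ only when $A\ll1$. For other kicks the relevant speed is set by the time the plate needs to outrun viscous diffusion. Let $Y(t)$ be the position of the plate.

\emph{There are absolute constants $c_0$ and $C$ with the following property. If $\ell\le1/2$ and $|Y(t)-Y(t')|\le c_0|t-t'|^{1/2}$ whenever $|t-t'|\le\ell^2$, then every solution obeys}
\begin{equation}
J\le C\ell^{-2},\qquad\eps\le C\ell^{-3}.
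\label{general}
\end{equation}

Indeed, the hypothesis gives $|Y(t-s)-Y(t)|\le c_0(\sqrt s+s/\ell)$ for all $s>0$. The half line solution is
\[
h_\infty=R+W=\int_0^\infty P_s\,[Y(t-s)-Y(t)]\,ds .
\]
By scaling, $|h_\infty|+z|\partial_zh_\infty|\le Cc_0/z$ for $z\le\ell$. Let $B=\chi(z/\ell)h_\infty$, where $\chi$ is smooth, equals 1 on $[0,1/2]$, and vanishes beyond 1. Then $|B_z|\le Cc_0/z^2$. Moreover $B_{zz}-B_t$ is supported in $[\ell/2,\ell]$ and bounded by $C\ell^{-3}$.

The profile $h-B$ is smooth and vanishes at both plates, so the energy inequality transfers to $\tilde v=u-Be_1$:
\[
\frac d{dt}\frac{\|\tilde v\|^2}2\le-\|\nabla\tilde v\|^2-\int B_zF\,dz+\int(B_{zz}-B_t)\,\overline{\tilde v_1}\,dz
\le-(1-Cc_0)\|\nabla\tilde v\|^2+C\ell^{-3/2}\|\nabla\tilde v\| .
\]
The last step uses Hardy's inequality. For small $c_0$ the energy is therefore bounded, and $\eps\le\la\|\nabla\tilde v\|^2\ra\le C\ell^{-3}$. Bounded energy makes the mean momentum flux independent of $z$. As in ref.~\cite{sei15} we average it over the layer $1-\ell<z<1$, where $B=0$. With (\ref{stress}) this gives
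\[
J\le\ell\,\la\|\nabla\tilde v\|^2\ra+\ell^{-1/2}\la\|\nabla\tilde v\|^2\ra^{1/2}\le C\ell^{-2}.
\]

The choice $\ell=\min(1/2,c_0/U)$ is always admissible. Thus $Re_\tau$ and $\eps^{1/3}$ are at most $C(1+Af\tau/\phi)$ for any $K$. In particular, the linear bound also holds for fixed $A$ and $f\to\infty$ at fixed duty cycle.

We can now assess the intermittency correction in (\ref{mf}). It rests on the dissipation law $\eps=c_\eps Re^3$ with $c_\eps\propto Re^{-\kappa}$, where $Re$ is based on the rms velocity. Together these would give $\eps\propto(Af)^{(3-\kappa)/(1-\kappa)}$. For any $\kappa\in(0,1)$ this contradicts (\ref{main}) when $K\le K_0<8$, and it contradicts (\ref{general}) when $\phi$ is bounded below. If one keeps the dissipation law as a hypothesis, the bounds allow at most
\begin{equation}
Re^{sat}\lesssim(Af\tau)^{1/(1-\kappa/3)},
\end{equation}
which is about one third of the proposed correction. For $\kappa=0$, $c_\eps=1$, and $Re_{lam}=1$ they give $Re^{sat}<1.02\,Af\tau$, instead of $3Af\tau$.

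Two limitations should be kept in mind. Without a dissipation law, (\ref{main}) bounds the rms velocity only by a multiple of $(Af\tau)^{3/2}$, through Poincar\'e's inequality. Also, our results concern a kicked plate, and they do not exclude the mean field laws for other ways of kicking.

These results can be tested in a Taylor-Couette cell. The parameters suggested in ref.~\cite{loh00} correspond to $K=1000$, far outside the range of (\ref{main}). Smaller steps are needed. With water, $L=10$\,cm, $d=40\,\mu$m, and $U=0.1$\,m/s one has $K=4$, $A=2\times10^{-4}$, and $R=4f/\mathrm{Hz}$. Eq.~(\ref{trans}) puts the transition in the optimally rotating narrow gap near 21\,Hz. At 1\,kHz the kicks are still separate and $R=4000$. There the mean torque should be close to that of a steadily turning cylinder with the same mean speed.

It would be natural to hold $Af$ fixed in such an experiment and to increase $K$ by shortening the kicks. The value 8 is only sufficient, but we expect some restriction on $K$ in (\ref{main}) to be necessary, since computations show that strong Stokes layers become unstable \cite{ble02}. At which $K$ does the torque leave the steady curve? Can the layer then sustain its own turbulence at small duty cycle, and which law replaces $Re^{sat}\propto Af$ if it does?

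\begin{thebibliography}{99}
\bibitem{loh00} D. Lohse, Phys. Rev. E {\bf 62}, 4946 (2000).
\bibitem{hoo01} J.-O. Hooghoudt, D. Lohse, and F. Toschi, Phys. Fluids {\bf 13}, 2013 (2001).
\bibitem{hey03} A. von der Heydt, S. Grossmann, and D. Lohse, Phys. Rev. E {\bf 67}, 046308 (2003).
\bibitem{jin08} X.-L. Jin and K.-Q. Xia, J. Fluid Mech. {\bf 606}, 133 (2008).
\bibitem{ver18} R. A. Verschoof {\it et al.}, J. Fluid Mech. {\bf 846}, 834 (2018).
\bibitem{akh21} M. W. Akhtar and R. Ostilla-M\'onico, arXiv:2111.01046.
\bibitem{doe92} C. R. Doering and P. Constantin, Phys. Rev. Lett. {\bf 69}, 1648 (1992).
\bibitem{how72} L. N. Howard, J. Fluid Mech. {\bf 17}, 405 (1963); Annu. Rev. Fluid Mech. {\bf 4}, 473 (1972); F. H. Busse, J. Fluid Mech. {\bf 41}, 219 (1970).
\bibitem{pla03} S. C. Plasting and R. R. Kerswell, J. Fluid Mech. {\bf 477}, 363 (2003); F. Rajkotia-Zaheer and D. Goluskin, arXiv:2503.04005.
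\bibitem{mar94} C. Marchioro, Physica D {\bf 74}, 395 (1994).
\bibitem{fan21} W.-T. Fan, M. Jolly, and A. Pakzad, arXiv:2010.00043.
\bibitem{nic97} R. Nicodemus, S. Grossmann, and M. Holthaus, Physica D {\bf 101}, 178 (1997).
\bibitem{che02} V. V. Chepyzhov and M. I. Vishik, {\it Attractors for Equations of Mathematical Physics} (AMS, Providence, 2002).
\bibitem{tro69} M. Troisi, Ricerche Mat. {\bf 18}, 3 (1969).
\bibitem{ser63} J. Serrin, in {\it Nonlinear Problems}, edited by R. E. Langer (University of Wisconsin Press, Madison, 1963), p. 69.
\bibitem{jos66} D. D. Joseph, Arch. Ration. Mech. Anal. {\bf 22}, 163 (1966).
\bibitem{bus72} F. H. Busse, Arch. Ration. Mech. Anal. {\bf 47}, 28 (1972).
\bibitem{jos76} D. D. Joseph, {\it Stability of Fluid Motions I} (Springer, Berlin, 1976).
\bibitem{sei15} C. Seis, J. Fluid Mech. {\bf 777}, 591 (2015).
\bibitem{ble02} P. J. Blennerhassett and A. P. Bassom, J. Fluid Mech. {\bf 464}, 393 (2002).
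\end{thebibliography}

\end{document}
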